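\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newenvironment{altproof}[1]
{\noindent{\bf Proof of {#1}}.}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.5cm}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf A two-point Ambrosetti--Rabinowitz condition for indefinite nonhomogeneous elliptic problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent We find an essentially sharp condition on the superlinear subcritical functions $f$ and $g$ under which the energy of
$$
-\Delta u=\lambda u+a^+f(u)-a^-g(u)
$$
satisfies the Palais--Smale condition in $H^1_0(\Omega)$ for {\em every}\/ bounded continuous weight $a$, away from resonance on $\{a=0\}$. It is a two-point version of the Ambrosetti--Rabinowitz inequality, and it gives positive, nodal and infinitely many solutions with no hypothesis on how $a$ changes sign. When it is violated, apart from borderline cases, the Palais--Smale condition fails at every level for generic sign-changing weights in dimension at least two. This can happen with $f=g$ asymptotic to a power. In dimension one, for any two powers with $g$ of higher degree than $f$, we construct a sign-changing weight for which zero is the only solution.

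\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\lambda u+a^+f(u)-a^-g(u)&\mbox{in}\ \Omega,\\
u=0&\mbox{on}\ \partial\Omega,
\end{array}\right.
\end{equation}
for a weight that may change sign in an arbitrary way. The data are as follows. We take a bounded domain $\Omega\subset\R^N$, $N\geq1$, a real number $\lambda$, and a weight $a\in C(\Omega)\cap L^\infty(\Omega)$, with $a^\pm=\max\{\pm a,0\}$. The sets
$$
\Omega^\pm:=\{x\in\Omega:\ \pm a(x)>0\}
$$
may have infinitely many components, and their closures may meet. Let $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=+\infty$ otherwise. The functions $f,g\in C^1(\R)$ have primitives $F,G$ vanishing at zero. For some $M,C_0>0$, $\vartheta>2$ and $r\in(2,2^*)$, we always assume:
\begin{enumerate}
\item[(a)] $|f(u)|+|g(u)|\leq C_0|u|^{r-1}$ for $|u|\geq M$.
\item[(b)] $0<\vartheta F(u)\leq uf(u)$ and $0<\vartheta G(u)\leq ug(u)$ for $|u|\geq M$.
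\item[(c)] $|uf'(u)|\leq C_0|f(u)|$ and $|ug'(u)|\leq C_0|g(u)|$ for $|u|\geq M$.
\item[(d)] $f(0)=g(0)=f'(0)=g'(0)=0$.
\end{enumerate}

For $|u|\geq M$ put $\phi=F/f$ and $\gamma=G/g$, and define
\begin{equation}\label{kappa}
\kappa:=\limsup_{|s|\to\infty}\ \sup_{t/s>1}\ \frac{\phi(t)-\gamma(s)}{t-s}.
\end{equation}
We call $\kappa<1/2$ the {\em two-point Ambrosetti--Rabinowitz condition}. The classical condition (b) of \cite{AR} bounds the same quotient with the point $s$ placed at the origin. When $f=g$ we have $\kappa=\limsup_{|u|\to\infty}\phi'(u)$, and $\kappa<1/2$ means that $F^{1/\theta}$ is convex near $\pm\infty$ for some $\theta>2$.

Let $H=H^1_0(\Omega)$, with $\|u\|^2=\int|\nabla u|^2$, and write $|u|_s$ for the $L^s$ norm. The weak solutions of (\ref{P}) are the critical points of
$$
I_\lambda(u)=\frac12\|u\|^2-\frac\lambda2|u|_2^2-P(u),\qquad P(u):=\int\left[a^+F(u)-a^-G(u)\right].
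$$
We write $\lambda_1$ for the first Dirichlet eigenvalue of $\Omega$. Let $\Sigma$ be the set of eigenvalues of $\|u\|^2$, relative to $|u|_2^2$, on the subspace $H_0=\{u\in H: au=0\ \mbox{a.e.}\}$, and let $\lambda_0=\inf\Sigma\geq\lambda_1$. If $\{a=0\}$ has measure zero, then $\Sigma$ is empty and $\lambda_0=+\infty$.

The first two theorems hold for all weights.

\begin{Thm}\label{T1}
Suppose $\kappa<1/2$. For every weight $a$ and every $\lambda\notin\Sigma$, the functional $I_\lambda$ satisfies the Palais--Smale condition at every level.
\end{Thm}

\begin{Thm}\label{T2}
Suppose $\kappa<1/2$ and $a^+\not\equiv0$.
\begin{enumerate}
\item[{\rm (i)}] If $\lambda<\lambda_1$, then {\rm (\ref{P})} has a positive, a negative and a nodal solution.
\item[{\rm (ii)}] If $\lambda<\lambda_0$ is not a Dirichlet eigenvalue of $\Omega$, then {\rm (\ref{P})} has a nontrivial solution.
\item[{\rm (iii)}] If $f$ and $g$ are odd and $\lambda\notin\Sigma$, then {\rm (\ref{P})} has a sequence of solutions with energy tending to $+\infty$.
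\end{enumerate}
\end{Thm}

The next theorem shows that $1/2$ is the threshold. It assumes $\kappa>1/2$ along pairs of points that are not extremely close: for some $\delta>0$, $s_n\to+\infty$ and $\ell_n>0$,
\begin{equation}\label{fail}
\frac{\phi(s_n+\ell_n)-\gamma(s_n)}{\ell_n}\geq\frac12+\delta,\qquad
\ell_n\min\{f(s_n),g(s_n)\}\geq s_n^{2+\delta}.
\end{equation}

\begin{Thm}\label{T3}
Suppose $N\geq2$ and {\rm (\ref{fail})} holds. For every $a$ in a residual subset of the sign-changing functions in $C(\overline\Omega)$, and for every $c\in\R$, the functional $I_0$ has an unbounded Palais--Smale sequence at level $c$.
\end{Thm}

The solutions themselves can disappear along with compactness.

\begin{Thm}\label{T4}
Let $2<p<q$. There is a sign-changing $a\in C([0,1])$ such that the only solution of
\begin{equation}\label{ode}
-u''=a^+|u|^{p-2}u-a^-|u|^{q-2}u,\qquad u(0)=u(1)=0,
\end{equation}
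is $u\equiv0$.
\end{Thm}

Three examples show how the theorems fit together. All exponents are in $(2,2^*)$.

If $f=g$ and $uf'(u)/f(u)\to p-1$ as $|u|\to\infty$, then $\kappa=1/p$. Thus Theorems~\ref{T1} and \ref{T2} apply to sums of powers and to powers multiplied by logarithms.

For $f=|u|^{p-2}u$ and $g=|u|^{q-2}u$, we have $\kappa=1/p$ if $q\leq p$, while (\ref{fail}) holds if $q>p$. So (\ref{ode}) has infinitely many solutions for all weights with $a^+\not\equiv0$ exactly when $q\leq p$.

Finally, let $A>0$ and $0<\eps<p-2$, and suppose that for large $|u|$
\begin{equation}\label{example}
f(u)=g(u)=|u|^{p-2}u\left(1+\frac{A\sin|u|^\eps}{\eps|u|^\eps}\right).
\end{equation}
Then $uf'/f=p-1+A\cos|u|^\eps+o(1)$, and so $\kappa=(1+A)/p$. Theorem~\ref{T1} applies for $A<p/2-1$. For $A>p/2-1$, condition (\ref{fail}) holds with $\ell_n$ of order $s_n^{1-\eps}$. Note that $f$ is asymptotic to a power, and that $f(u)/|u|$ is increasing at infinity when $A<p-2$.

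Gir\~ao and Gomes \cite{GG}, following \cite{BGH}, construct multibump nodal solutions of an equation of type (\ref{P}) with independent nonhomogeneous $f$ and $g$. They take $\Omega^+$ with finitely many Lipschitz components and $a^-$ multiplied by a large parameter, and they minimize on a bounded Nehari-type set. They point to the Palais--Smale condition as the delicate issue for indefinite problems. Since \cite{AT} and \cite{AdP}, this condition has been obtained either by separating $\overline{\Omega^+}$ from $\overline{\Omega^-}$ (see also \cite{CJ}), or by requiring near homogeneity in the form
\begin{equation}\label{near}
|uf(u)-pF(u)|\leq C(1+u^2).
\end{equation}
Already a sum of two superlinear powers violates (\ref{near}). Another approach replaces the Palais--Smale condition by a priori estimates, at the price of prescribing how $a$ vanishes. See \cite{BCN,ALG,DL} for positive solutions and \cite{RTT} for solutions of bounded Morse index. In particular, \cite{RTT} finds a nontrivial solution when $f=g$, $f'$ is asymptotic to a power, and $a$ is smooth with nondegenerate zeros. For nonresonant $\lambda$, Theorem~\ref{T2}(ii) removes the smoothness and the nondegeneracy. In dimension one, existence and multiplicity are known for very general nonlinearities when $a$ changes sign finitely many times \cite{TV,PZ,FZ}. Theorem~\ref{T4} shows that this restriction cannot simply be dropped.

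The proof of Theorem~\ref{T1} is short. We test the equation with a function $h(u)$ lying between $F/f$ and $G/g$, in place of a multiple of $u$, and the weight drops out. Nonlinear test functions are common, for instance in quasilinear problems \cite{CoJ}, but we have not seen them used for this purpose. Given compactness, the schemes behind Theorem~\ref{T2} are those of \cite{AR}, of \cite{LS} for nodal solutions, and of \cite{W,CJ} for the topology of low sublevel sets. Here the flow of $h$ takes the place of dilations. For Theorem~\ref{T3} we choose the function first and read off the weight. For Theorem~\ref{T4} we start from an equation with overlapping coefficients, of the kind studied in \cite{AT2}. We tune it to have a front of the type found in \cite{HR}, and then separate the coefficients by fast oscillations.

We do not settle the borderline case $\kappa=1/2$. Nor do we know whether all nontrivial solutions can disappear when $N\geq2$ or when $f=g$.

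Section~\ref{S2} contains the construction of $h$ and the proof of Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{S3}, and Theorems~\ref{T3} and \ref{T4} in Section~\ref{S4}. Three auxiliary claims are checked in the Appendix.

\section{A nonlinear test function and estimates for low energy functions}\label{S2}

The letter $C$ stands for positive constants that may vary. By (b),
\begin{equation}\label{super}
\min\{F(u),G(u),uf(u),ug(u)\}\geq C^{-1}|u|^\vartheta-C,
\end{equation}
and $0<\phi(u)/u,\ \gamma(u)/u\leq1/\vartheta$ for $|u|\geq M$. Since $\phi'=1-\phi f'/f$, hypothesis (c) shows that $\phi$ is Lipschitz on each half-line $\pm u\geq M$, with constant $L:=1+C_0/\vartheta$. The same holds for $\gamma$. In this section and the next we assume $\kappa<1/2$.

\begin{Lem}\label{Lh}
There are $\theta>2$, $C_1>0$ and a Lipschitz function $h:\R\to\R$ such that $h(u)=u/\theta$ near zero, $uh(u)>0$ for $u\neq0$, and
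\begin{equation}\label{h}
h'\leq\frac1\theta\ \ \mbox{a.e.},\qquad F\leq hf+C_1,\qquad hg\leq G+C_1.
\end{equation}
\end{Lem}
\begin{proof}
Choose $\theta\in(2,\vartheta]$ with $\kappa<1/\theta$. After increasing $M$,
$$
\phi(t)-\gamma(s)\leq\frac{t-s}\theta\qquad\mbox{for}\ M\leq s\leq t.
$$
For $u\geq M$ set
$$
h(u)=\frac u\theta+\sup_{t\geq u}\left(\phi(t)-\frac t\theta\right).
$$
Then $\phi\leq h\leq\gamma\leq u/\theta$, so $F\leq hf$ and $hg\leq G$. The supremum is a nonincreasing Lipschitz function of $u$, so $h'\leq1/\theta$. On $[0,M]$ set $h(u)=\min\{u/\theta,h(M)\}$. For $u<0$ apply the same construction to $-f(-u)$ and $-g(-u)$. The constant $C_1$ accounts for the interval $[-M,M]$.
\end{proof}

Set $C_2=C_1\int|a|$. The following inequality is the source of all our compactness.

\begin{Lem}\label{Lkey}
For all $u\in H$ we have $h(u)\in H$, $\|h(u)\|\leq C\|u\|$ and
$$
I_\lambda(u)-I_\lambda'(u)h(u)\geq\left(\frac12-\frac1\theta\right)\|u\|^2-|\lambda|\,|u|_2^2-C_2.
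$$
\end{Lem}
\begin{proof}
The chain rule for Lipschitz functions gives the first two assertions, and shows that the left side equals
$$
\int\left(\frac12-h'(u)\right)|\nabla u|^2-\lambda\int\left(\frac{u^2}2-uh(u)\right)+\int a^+(hf-F)(u)+\int a^-(G-hg)(u).
$$
Now use (\ref{h}) and $0\leq uh(u)\leq u^2/\theta$.
\end{proof}

For Section~\ref{S3} we need a gradient bound that is uniform in $\lambda$.

\begin{Prop}\label{slope}
Let $J\subset\R\setminus\Sigma$ be compact. There are $R,\eps>0$ such that
$$
\lambda\in J,\quad\|u\|\geq R,\quad I_\lambda(u)\leq\eps\|u\|^2\qquad\Rightarrow\qquad\|I_\lambda'(u)\|\geq\eps\|u\|.
$$
\end{Prop}
\begin{proof}
Otherwise there are $\nu_n\to\lambda\in J$ and $u_n$ with $\|u_n\|\to\infty$,
$$
I_{\nu_n}(u_n)\leq o(\|u_n\|^2),\qquad\|I_{\nu_n}'(u_n)\|=o(\|u_n\|).
$$
Along a subsequence, $v_n=u_n/\|u_n\|$ converges to some $v$, weakly in $H$ and strongly in $L^2$. Lemma~\ref{Lkey} gives $|\lambda|\,|v|_2^2\geq1/2-1/\theta$, so $v\neq0$.

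Let $\psi\in C_c^\infty(\Omega^+)$. Testing with $\psi^2u_n$ gives $\int a^+\psi^2f(u_n)u_n\leq C\|u_n\|^2$. By (\ref{super}), $\int a^+\psi^2|v_n|^\vartheta\to0$. Hence $v=0$ a.e.\ in $\Omega^+$, and likewise in $\Omega^-$. Thus $v\in H_0$.

For $\psi\in H_0$ the nonlinear terms in $I'_{\nu_n}(u_n)\psi$ vanish. Dividing by $\|u_n\|$ and passing to the limit, $\int\nabla v\cdot\nabla\psi=\lambda\int v\psi$. So $\lambda\in\Sigma$, a contradiction.
\end{proof}

\begin{altproof}{Theorem~\ref{T1}}
Palais--Smale sequences are bounded by Proposition~\ref{slope}. By (a), $I_\lambda'$ is a compact perturbation of the identity, so they have convergent subsequences.
\end{altproof}

The same proof works if $C_1$ is replaced by $C_1(1+u^2)$ in (\ref{h}). The choice $h(u)=u/p$ then covers (\ref{near}). This includes (\ref{example}) with $\eps=p-2$ and any $A$, so the last term of (\ref{fail}) cannot be lowered to a multiple of $s_n^2$.

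Let $\Phi_t$ be the flow of $\dot y=h(y)$ on $\R$. It acts on functions by composition, and the next lemma shows that it behaves like a dilation.

\begin{Lem}\label{Lflow}
The map $(t,u)\mapsto\Phi_t(u)$ is continuous from $[0,\infty)\times H$ to $H$, and
$$
\|\Phi_t(u)\|\leq e^{t/\theta}\|u\|,\qquad P(\Phi_t(u))-C_2\geq e^t\left(P(u)-C_2\right).
$$
\end{Lem}
\begin{proof}
We have $\Phi_t(0)=0$ and $\Phi_t'(y)=h(\Phi_t(y))/h(y)$ for $y\neq0$. Since $h$ is linear near zero, $\Phi_t'(y)$ is continuous in $(t,y)$. Since $h'\leq1/\theta$, we have $0<\Phi_t'\leq e^{t/\theta}$. This gives the continuity and the first inequality. By (\ref{h}),
$$
\frac d{dt}P(\Phi_t(u))=\int\left[a^+(hf)(\Phi_t(u))-a^-(hg)(\Phi_t(u))\right]\geq P(\Phi_t(u))-C_2,
$$
which gives the second.
\end{proof}

\section{Existence of solutions}\label{S3}

Here $a^+\not\equiv0$, and we write $I=I_\lambda$ when $\lambda$ is fixed. By (\ref{super}), $I(u)\to-\infty$ as $\|u\|\to\infty$ in any finite-dimensional subspace of $C_c^\infty(\Omega^+)$. If $\lambda<\lambda_1$, then (a), (d) and the Sobolev inequality give $c_0,\rho>0$ such that
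\begin{equation}\label{small}
\int|w|^r\leq2\rho\qquad\Rightarrow\qquad\min\{I(w),I'(w)w\}\geq c_0\|w\|^2.
\end{equation}

\begin{Prop}\label{signed}
If $\lambda<\lambda_1$, then {\rm (\ref{P})} has a positive and a negative solution.
\end{Prop}
\begin{proof}
The $C^1$ functional $I^+(u)=I(u^+)+\frac12\|u^-\|^2$ has the mountain pass geometry. Let $(u_n)$ be a Palais--Smale sequence for $I^+$. Testing with $u_n^-$ gives $u_n^-\to0$ in $H$. Hence $(u_n^+)$ is a Palais--Smale sequence for $I$, and Theorem~\ref{T1} applies. The mountain pass theorem \cite{AR} yields a nontrivial solution $u\geq0$. It is positive by interior regularity and the strong maximum principle. The negative solution is obtained in the same way.
\end{proof}

\begin{Prop}\label{nodal}
If $\lambda<\lambda_1$, then {\rm (\ref{P})} has a nodal solution.
\end{Prop}
\begin{proof}
Set $m_\pm(u)=\int(u^\pm)^r$, $D_\pm=\{m_\pm\leq\rho\}$ and $Z=H\setminus(D_+\cup D_-)$. Take nonzero $e_1,e_2\geq0$ in $C_c^\infty(\Omega^+)$ with disjoint supports, and let $\eta_0(s,t)=se_1-te_2$ on $Q=[0,R]^2$. Choose $R$ so large that $m_+(Re_1)$ and $m_+(Re_2)$ exceed $2\rho$, and that $I\circ\eta_0<0$ on the sides $s=R$ and $t=R$.

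Let $\mathcal G$ be the set of continuous $\eta:Q\to H$ that equal $\eta_0$ on these two sides and satisfy $\eta(0,t)\in D_+$ and $\eta(s,0)\in D_-$. By the Poincar\'e--Miranda theorem, each $\eta(Q)$ contains a function $u$ with $m_+(u)=m_-(u)=2\rho$. As $I(u)=I(u^+)+I(-u^-)$, it follows from (\ref{small}) that
$$
c:=\inf_{\eta\in\mathcal G}\ \sup_{Z\cap\eta(Q)}I\in(0,\infty).
$$
Suppose that $\overline Z$ contains no critical point at level $c$.

\begin{Claim}\label{field}
There are $\eps>0$ and a bounded locally Lipschitz vector field $V$ on $H$, vanishing where $I\leq0$, with the following properties. One has $I'V\geq0$ on $H$ and $I'V\geq\eps$ on $\overline Z\cap\{|I-c|\leq\eps\}$, and the flow of $-V$ maps each of $D_\pm$ into itself.
\end{Claim}

\noindent This is checked in the Appendix. The flow preserves $\mathcal G$, and a trajectory that ends in $Z$ stays in $Z$ throughout. Choose $\eta\in\mathcal G$ with supremum less than $c+\eps$. After time $2$ the supremum is at most $c-\eps$, which is impossible. So there is a critical point in $\overline Z$, and it changes sign.
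\end{proof}

For $\lambda>\lambda_1$ we study the sets $I_\lambda^{-b}=\{I_\lambda\leq-b\}$, which are nonempty.

\begin{Prop}\label{low}
Let $0\leq\lambda<\lambda_0$. If $b$ is large, every compact subset of $I_\lambda^{-b}$ is contractible in $I_\lambda^{-b}$.
\end{Prop}
\begin{proof}
We first reduce to $\lambda=0$. On $H\setminus\{0\}$ let
$$
\Lambda(u)=\frac{2(I_0(u)+b)}{|u|_2^2}.
$$
Then $I_\nu^{-b}=\{\Lambda\leq\nu\}$ and $\Lambda'(u)=2I'_{\Lambda(u)}(u)/|u|_2^2$. If $0\leq\Lambda(u)\leq\lambda$, then $I_{\Lambda(u)}(u)=-b$, which forces $\|u\|$ to be large when $b$ is large. Proposition~\ref{slope}, with $J=[0,\lambda]$, then gives $\|u\|\,\|\Lambda'(u)\|\geq2\eps\lambda_1$.

A partition of unity now provides a locally Lipschitz field $V$ with $\|V(u)\|\leq C\|u\|$, $\Lambda'V\geq0$, and $\Lambda'V\geq1$ on $\{0\leq\Lambda\leq\lambda\}$. The flow of $-V$ is global. It deforms $I_\lambda^{-b}$, within itself, into $I_0^{-b}$.

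Take also $b>C_2$. Then $I_0^{-b}$ lies in $\mathcal O:=\{u\in H:P(u)>C_2\}$. By Lemma~\ref{Lflow}, for $t\geq0$,
$$
I_0(\Phi_t(u))+C_2\leq\tfrac12e^{2t/\theta}\|u\|^2-e^t(P(u)-C_2)\leq e^t(I_0(u)+C_2).
$$
So $\Phi_t$ maps $I_0^{-b}$ into itself. Since $\theta>2$, it also maps any compact subset of $\mathcal O$ into $I_0^{-b}$ when $t$ is large.

\begin{Claim}\label{contr}
Every compact subset of $\mathcal O$ is contractible in $\mathcal O$.
\end{Claim}

\noindent See the Appendix for the proof. Given a compact $K\subset I_0^{-b}$, let $\eta$ be a contraction of $K$ in $\mathcal O$, and choose $T$ so that $\Phi_T\circ\eta$ takes values in $I_0^{-b}$. Following $\Phi_t$ for $0\leq t\leq T$, and then $\Phi_T\circ\eta$, contracts $K$ in $I_0^{-b}$.
\end{proof}

\begin{altproof}{Theorem~\ref{T2}}
Part (i) consists of Propositions~\ref{signed} and \ref{nodal}.

In (ii) we may assume $\lambda>\lambda_1$. The functional $I$ is $C^2$ and satisfies the Palais--Smale condition. The origin is a nondegenerate critical point of finite index $m$. If it were the only critical point, Morse theory \cite[Chapter I]{C} would give $H_m(H,I^{-b})\neq0$ for every $b>0$. But by Proposition~\ref{low} all the groups $H_k(H,I^{-b})$ vanish for large $b$.

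For (iii), let $E_k$ be the span of the first $k-1$ Dirichlet eigenfunctions. The norm of the embedding $E_k^\perp\subset L^r$ tends to zero. So there are spheres $S_k\subset E_k^\perp$, centered at the origin, with $\inf_{S_k}I\to+\infty$. Let $B_k$ be a ball centered at the origin in a $k$-dimensional subspace of $C_c^\infty(\Omega^+)$, with larger radius than $S_k$ and with $I\leq0$ on $\partial B_k$. By the Borsuk--Ulam theorem, the image of any odd continuous map $B_k\to H$ that fixes $\partial B_k$ meets $S_k$. The minimax value of $I$ over these maps is therefore at least $\inf_{S_k}I$. For large $k$ it is a critical value, by Theorem~\ref{T1} and the equivariant deformation lemma.
\end{altproof}

\section{Loss of compactness and loss of solutions}\label{S4}

We no longer assume $\kappa<1/2$. Suppose first that (\ref{fail}) holds. The construction uses one fixed profile, whose existence is shown in the Appendix.

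\begin{Claim}\label{zeta}
There is $\zeta\in C_c^\infty(\R^N)$ with $0\leq\zeta\leq1$ and
$$
\mathcal J(\zeta):=\int\left[\tfrac12|\nabla\zeta|^2+L(\Delta\zeta)^-(1-\zeta)+(\Delta\zeta)^+\left(L\zeta-\tfrac12-\delta\right)\right]<0.
$$
\end{Claim}

\begin{Prop}\label{dense}
Assume $N\geq2$ and {\rm (\ref{fail})}. Let $B\subset\Omega$ be a ball and $c\in\R$. For large $n$ there are $b_n\in C_c(B)$ and $u_n\in C_c^\infty(B)$, with $|b_n|_\infty\to0$ and $\|u_n\|\to\infty$, such that for any weights equal to $b_n$ on $B$ we have $I_0(u_n)=c$ and $I_0'(u_n)\to0$.
\end{Prop}
\begin{proof}
Center $B$ at the origin and drop the index $n$ from $s_n$ and $\ell_n$. From (\ref{fail}) and $\phi(u)\leq u/\vartheta$ we get $\ell\leq Cs$. Fix $\beta>0$ and an integer $k$ with
$$
4\beta<\delta,\qquad2\beta<\vartheta-2,\qquad N\beta<2,\qquad(k-1)\beta>1,
$$
and put $\rho=s^{-\beta}$ and $\tau=\rho^2\ell/s$.

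We begin with a function that has a flat top and a very small tail. Let $\Gamma$ be the fundamental solution of $-\Delta$, let $\mathbf e$ be a unit vector, and set
$$
w(x)=\sum_{j=0}^k(-1)^j\binom kj\Gamma(x-j\mathbf e).
$$
Then $|w|+|\nabla w|=O(|x|^{-k})$ at infinity. Let $\Theta$ be smooth and odd, concave on $[0,\infty)$, with $\Theta(y)=y$ on $[0,1/2]$ and $\Theta=1$ on $[2,\infty)$. Since $N\geq2$, $|w|\to\infty$ at each pole. So $W=\Theta(w)$ is smooth on $\R^N$ and equals $1$ near the origin. The function $\Delta W=\Theta''(w)|\nabla w|^2$ has compact support, on which $|W|\geq1/2$. Moreover $W\Delta W\leq0$ and $E:=-\int W\Delta W>0$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ near the origin, and define
$$
U(x)=s\chi(x)W(x/\rho),\qquad\xi_0(x)=-s\rho^{-2}(\Delta W)(x/\rho).
$$
For large $n$, the error $e=-\Delta U-\xi_0$ is supported in the support of $\nabla\chi$. There $|e|+|U|\leq Cs\rho^{k-1}\to0$. Hence
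$$
\|U\|^2=\int\xi_0U+o(1)=Es^2\rho^{N-2}+o(1)\to\infty.
$$

We have $U=s$ on a ball of radius comparable to $\rho$, and $\tau/\rho\to0$. In this ball place at least $C^{-1}(\rho/\tau)^N$ translates of $\ell\zeta(x/\tau)$ with disjoint supports, and call their sum $z$. For $t\in[0,1]$ let
$$
u^t=U+tz,\qquad\xi=\xi_0-t\Delta z,\qquad b^t=\left(\frac\xi{f(u^t)}\right)^+-\left(\frac{-\xi}{g(u^t)}\right)^+,
$$
with $b^t=0$ off the support of $\xi$. On that support $|u^t|\geq s/2$, so $f(u^t)$ and $g(u^t)$ are nonzero and have the same sign. Thus $b^t\in C_c(B)$ and $(b^t)^+f(u^t)-(b^t)^-g(u^t)=\xi$. For any weight equal to $b^t$ on $B$, we get $I_0'(u^t)=e\to0$.

By (c) and $\ell\leq Cs$, the values of $f$ and $g$ on $[s,s+\ell]$ are comparable to $f(s)$ and $g(s)$. Using also (\ref{super}) and (\ref{fail}),
$$
|b^t|_\infty\leq C\frac{s\rho^{-2}}{s^{\vartheta-1}}+C\frac{\ell\tau^{-2}}{\min\{f(s),g(s)\}}\leq Cs^{2-\vartheta+2\beta}+Cs^{4\beta-\delta}\to0.
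$$

It remains to adjust the energy $\mathcal E(t)$ of $u^t$ for the weight $b^t$, which is continuous in $t$. Since $\xi_0U\geq0$, we have $b^0\geq0$ and $\mathcal E(0)=\frac12\|U\|^2-\int\xi_0\phi(U)$. Therefore
$$
\left(\tfrac12-\tfrac1\vartheta\right)Es^2\rho^{N-2}-o(1)\leq\mathcal E(0)\leq\tfrac12Es^2\rho^{N-2}+o(1).
$$
On the other hand,
$$
\mathcal E(1)-\mathcal E(0)=\int\left[\tfrac12|\nabla z|^2-(\Delta z)^-\phi(s+z)+(\Delta z)^+\gamma(s+z)\right].
$$
As $\int\Delta z=0$, we may subtract the constant $\phi(s+\ell)$ from both $\phi$ and $\gamma$ in this formula. By the Lipschitz bounds and (\ref{fail}),
$$
\phi(s+\ell)-\phi(s+z)\leq L(\ell-z),\qquad\gamma(s+z)-\phi(s+\ell)\leq Lz-\left(\tfrac12+\delta\right)\ell.
$$
So each translate contributes at most $\ell^2\tau^{N-2}\mathcal J(\zeta)$, and
$$
\mathcal E(1)-\mathcal E(0)\leq-C^{-1}\rho^N\ell^2\tau^{-2}=-C^{-1}s^2\rho^{N-4}.
$$
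Thus $\mathcal E(0)\to+\infty$ and $\mathcal E(1)\to-\infty$. For large $n$ choose $t$ with $\mathcal E(t)=c$, and put $u_n=u^t$, $b_n=b^t$. Finally, $\|u^t\|\geq\|U\|\to\infty$.
\end{proof}

\begin{altproof}{Theorem~\ref{T3}}
The sign-changing functions form an open subset $X$ of $C(\overline\Omega)$. For $c\in\mathbb Q$ and $j\in\mathbb N$, let $X_{c,j}$ consist of those $a\in X$ for which some $u\in H$ satisfies
$$
\|u\|>j,\qquad|I_0(u)-c|<1/j,\qquad\|I_0'(u)\|<1/j.
$$
This set is open. Every $a\in X$ has a zero in $\Omega$, so it is a uniform limit of weights that vanish on some ball. Adding to such a weight the functions $b_n$ of Proposition~\ref{dense} shows that $X_{c,j}$ is dense in $X$. For $a$ in the intersection of all the $X_{c,j}$, a diagonal argument gives an unbounded Palais--Smale sequence at any real level.
\end{altproof}

We turn to Theorem~\ref{T4}. Fix $\sigma>2/(p-2)$, and put $\alpha=\sigma(p-2)-2$ and $\beta=\sigma(q-2)-2$, so that $0<\alpha<\beta$. Consider
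\begin{equation}\label{model}
-u''=x^\alpha|u|^{p-2}u-\mu x^\beta|u|^{q-2}u,\qquad u(0)=0,\quad u'(0)=s,
\end{equation}
and call its solution $u_s$. For one value of $\mu$, arbitrarily large slopes produce only bounded data away from the origin.

\begin{Lem}\label{front}
There is $\mu>0$ such that, for all $s>0$, $u_s$ is defined and positive on $(0,\infty)$, is increasing in $s$, and satisfies
$$
u_s(x)\leq Cx^{-\sigma},\qquad|u_s'(x)|\leq Cx^{-\sigma-1},
$$
with $C$ independent of $s$.
\end{Lem}
\begin{proof}
Write $u_1(x)=x^{-\sigma}v(\log x)$. While it is positive, $v$ solves
\begin{equation}\label{EF}
v''-(2\sigma+1)v'+k_\mu(v)=0,\qquad k_\mu(v)=\sigma(\sigma+1)v+v^{p-1}-\mu v^{q-1}.
\end{equation}
This equation is autonomous, and therefore
\begin{equation}\label{scale}
u_s(x)=x^{-\sigma}v\left(\log x+\frac{\log s}{\sigma+1}\right).
\end{equation}
For $\mu>0$, the function $k_\mu$ has one positive zero $v_\mu$, and $k_\mu>0$ on $(0,v_\mu)$. The sign of $v'$ is that of $\sigma u_1/x+u_1'$, which is positive near $x=0$. Define
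\begin{align*}
\mathcal A&=\{\mu>0:\ \mbox{for some }T,\ \ 0<v<v_\mu\mbox{ on }(-\infty,T]\mbox{ and }v'(T)<0\},\\
\mathcal B&=\{\mu>0:\ \mbox{for some }T,\ \ v'>0\mbox{ on }(-\infty,T]\mbox{ and }v(T)>v_\mu\}.
\end{align*}
These sets are disjoint. They are open because $u_1$ depends continuously on $\mu$ in $C^1$ on compact intervals $[0,x_0]$.

For $\mu=0$, the function $u_1$ must vanish somewhere. Otherwise it would be concave and positive, hence nondecreasing, and $u_1''\leq-C^{-1}$ on $[1,\infty)$, which is absurd. Since $v_\mu\to\infty$ as $\mu\to0$, small values of $\mu$ belong to $\mathcal A$.

For large $\mu$, consider $\mu^{1/(q-2)}v$. Up to a translation in time, it corresponds to the solution of (\ref{model}) with $s=1$ and with coefficients $\mu^{-(p-2)/(q-2)}x^\alpha$ and $x^\beta$. In the limit $\mu\to\infty$ that solution is convex and increasing, so its transform has positive derivative and is unbounded. Meanwhile $\mu^{1/(q-2)}v_\mu$ stays bounded. Hence large values of $\mu$ belong to $\mathcal B$.

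By connectedness, some $\mu>0$ lies in neither set. For this $\mu$, suppose there is a first time at which $v'=0$ or $v=v_\mu$. The two cannot occur together, since $v_\mu$ is an equilibrium. In the first case $v''<0$ and $\mu\in\mathcal A$. In the second, $\mu\in\mathcal B$. So $v'>0$ and $0<v<v_\mu$ on all of $\R$. Also $(2\sigma+1)v'\leq\max_{[0,v_\mu]}k_\mu$, for otherwise (\ref{EF}) would make $v'$ increase forever and $v$ unbounded. The lemma follows from (\ref{scale}).
\end{proof}

\begin{altproof}{Theorem~\ref{T4}}
Fix $\mu$ as in Lemma~\ref{front}. Let $x_n=2^{-n}$ and $\omega(y)=\pi\sin(2\pi y)$, so that $\omega^+$ and $\omega^-$ both have mean $1$. For positive integers $j_n$ to be chosen, set $a(0)=0$ and
$$
a(x)=x^\alpha\omega^+(j_n2^{n+1}x)-\mu x^\beta\omega^-(j_n2^{n+1}x)\qquad\mbox{on}\ [x_{n+1},x_n],\ n\geq0.
$$
Then $a$ is continuous, changes sign, and $|a(x)|\leq\pi(1+\mu)x^\alpha$.

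There is $s_0>0$, independent of the $j_n$, such that any solution of the differential equation in (\ref{ode}) with $u(0)=0$ and $u'(0)=s\in(0,s_0]$ has $u(1)>0$. Indeed, for small $s$ we have $|u''|\leq s/2$ as long as $|u|\leq2s$. Put $\eps=u_{s_0}(1)/2$.

By Lemma~\ref{front}, the closure $K_n$ of $\{(u_s(x_n),u_s'(x_n)):s>0\}$ is compact. Moreover, the equation in (\ref{model}) carries Cauchy data from $x_{n+1}$ to $x_n$ by a map $S_n:K_{n+1}\to K_n$. Let $T_n$ send Cauchy data at $x_n$ to the value at $1$ of the corresponding solution of the equation in (\ref{ode}). It depends only on $j_0,\dots,j_{n-1}$. We choose the $j_n$ inductively, so that $T_n$ is defined on $K_n$ and
\begin{equation}\label{step}
|T_{n+1}-T_n\circ S_n|\leq2^{-n-1}\eps\qquad\mbox{on}\ K_{n+1}.
\end{equation}

The map $T_0$ is defined everywhere. Suppose that $T_n$ is defined on $K_n$. Then it is defined and continuous on a neighborhood of $K_n$. As $j_n\to\infty$, the coefficients $a^+$ and $a^-$ converge weakly$^*$ on $[x_{n+1},x_n]$ to $x^\alpha$ and $\mu x^\beta$. Solutions that remain in a fixed bounded set are bounded in $C^2$, and their $C^1$ limits solve the equation in (\ref{model}). By uniqueness for that equation and compactness of $K_{n+1}$, the map carrying data from $x_{n+1}$ to $x_n$ is defined on $K_{n+1}$ for large $j_n$ and converges uniformly to $S_n$. So a large $j_n$ gives (\ref{step}). Summing,
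\begin{equation}\label{sum}
\left|T_n(u_s(x_n),u_s'(x_n))-u_s(1)\right|\leq\eps\qquad\mbox{for all}\ n\ \mbox{and all}\ s>0.
\end{equation}

Suppose now that $u\not\equiv0$ solves (\ref{ode}). By uniqueness and oddness we may assume $s=u'(0)>0$, and then $s>s_0$. Let $u^n$ equal $u_s$ on $[0,x_n]$ and solve the equation in (\ref{ode}) on $[x_n,1]$, with matching Cauchy data. It has the same initial data as $u$, and it solves an equation whose coefficients converge uniformly to $a^\pm$. Hence $u^n(1)\to u(1)$. By (\ref{sum}),
$$
u(1)\geq u_s(1)-\eps\geq u_{s_0}(1)-\eps=\eps>0.
$$
This contradicts $u(1)=0$.
\end{altproof}

\section{Appendix}

Here we prove Claims~\ref{field}, \ref{contr} and \ref{zeta}.

\medskip
\begin{altproof}{Claim~\ref{field}}
By Theorem~\ref{T1}, for small $\eps\in(0,c)$ we have $\|I'\|>\eps$ on the closed set $A=\overline Z\cap\{|I-c|\leq\eps\}$. To each $u\in A$ we assign a unit vector $V_u$, as follows.

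If $m_+(u)$ and $m_-(u)$ both exceed $\rho$, take any $V_u$ with $I'(u)V_u>\eps$. Otherwise normalize $u^+$, $-u^-$ or $u$, according to whether only $m_+(u)$, only $m_-(u)$, or both equal $\rho$. In these three cases (\ref{small}) and the Sobolev inequality bound $I'(u)V_u$ below by a positive constant. So $I'(u)V_u>\eps$ after reducing $\eps$. Also $m_\pm'(u)V_u>0$ whenever $m_\pm(u)=\rho$.

Choose a neighborhood of $u$ in $\{I>0\}$ on which these strict inequalities persist, and which misses $\{m_\pm=\rho\}$ if $m_\pm(u)\neq\rho$. Glue the vectors $V_u$, and the zero vector on $H\setminus A$, with a locally Lipschitz partition of unity. At a point where $m_\pm=\rho$, the resulting field $V$ either vanishes or satisfies $m_\pm'V>0$. So the flow of $-V$ cannot leave $D_\pm$. The other properties are immediate.
\end{altproof}

\begin{altproof}{Claim~\ref{contr}}
The set $\mathcal O_r=\{u\in L^r(\Omega):P(u)>C_2\}$ is open in $L^r$. Cutting off and mollifying gives bounded linear maps $\Pi_j:L^r\to H\cap L^\infty$ that converge to the identity uniformly on compact subsets of $L^r$. For large $j$, a compact $K\subset\mathcal O$ is joined to $\Pi_jK$ by segments in $\mathcal O$. So we may assume that $|u|\leq S$ for all $u\in K$.

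Let $B$ be a ball with $\overline B\subset\Omega^+$, and take $T$ with $F(T)\geq\max_{[-S,S]}F$. First replace $u$ by the constant $T$ on concentric balls that grow from a point to $B$. This does not decrease $P$. Next shrink the values of $u$ outside $B$ linearly to zero. During this stage $P\geq F(T)\int_Ba-C$, with $C$ independent of $T$, and this exceeds $C_2$ for large $T$. We have contracted $K$ in $\mathcal O_r$.

The image of this homotopy is compact in $L^r$. Composing it with $\Pi_j$, for large $j$, gives a contraction of $\Pi_jK$ in $\mathcal O$. As before, $\Pi_jK$ is joined to $K$ by segments in $\mathcal O$.
\end{altproof}

\begin{altproof}{Claim~\ref{zeta}}
Let $\psi$ be a mollification, at a small scale $\eps$, of the function $\mbox{dist}(\,\cdot\,,2\mathbb Z)$. Then $0\leq\psi\leq1$ and $|\psi'|\leq1$. On each period, $(\psi'')^+$ has mass $2$ and is supported where $\psi\leq2\eps$, while $(\psi'')^-$ has mass $2$ and is supported where $\psi\geq1-2\eps$. The integral over one period of the one-dimensional integrand of $\mathcal J$ is therefore at most
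$$
1+8L\eps-2\left(\tfrac12+\delta\right)=8L\eps-2\delta,
$$
which is negative for small $\eps$.

Now let $\zeta(x)=\psi(x_1)\chi_T(x)$, where $T$ is an integer and $0\leq\chi_T\leq1$. We take $\chi_T=1$ on $[-T,T]^N$ and $\chi_T=0$ outside $[-T-1,T+1]^N$, with derivatives bounded independently of $T$. Then $\mathcal J(\zeta)\leq-C^{-1}T^N+CT^{N-1}$, which is negative for large $T$.
\end{altproof}

\end{document}
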